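\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\topic}[1]{\medskip\noindent\textbf{\textit{#1}}.}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}

\title{Rearranged Stochastic Heat Equation:\\ Sharp Smoothing Rates and the Strong Feller Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the smoothing rate of the rearranged stochastic heat equation, a diffusion on the probability measures over the real line introduced by Delarue and Hammersley. When the $m$-th mode of the noise has intensity $\lambda_m=m^{-\lambda}$ with $\lambda\in(1/2,1)$, they proved that the semigroup turns bounded functions into $\cW_2$-Lipschitz functions, with constant $O(t^{-(1+\lambda)/2})$. We prove this for every $\lambda>1/2$, show that the rate is optimal, and find the optimal rate for each distance $\cW_p$, $1\le p\le\infty$. Lipschitz smoothing persists for much smoother noises, together with a Harnack inequality: for $\lambda_m=\exp(-m^\gamma)$ it holds at all positive times if and only if $\gamma<2$. Finally, for sufficiently smooth noise, we show that the reflection acts only on a closed set of times of measure zero. For such noise we deduce that the semigroup is strong Feller if and only if all the $\lambda_m$ are positive and $\log\lambda_m=o(m^2)$.
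\end{abstract}

\section{Introduction}

\noindent\textbf{\textit{Regularisation by a common noise}}.
The state of a mean-field model with common noise is a random probability measure, see \cite{CD}. If the noise is rich enough, one may hope that it regularises functions of the measure, as Brownian motion does in finite dimension. Two questions then arise: which noises have this effect, and how fast does the effect deteriorate in small time? Few diffusions on spaces of measures allow precise answers. We refer to \cite{Stannat} for Fleming--Viot processes, to \cite{vRS} for the Wasserstein diffusion, and to \cite{Marx,vRWW} for other one-dimensional models with smoothing properties. This paper studies both questions for the model of Delarue and Hammersley \cite{DH1}.

\subsection{The rearranged equation and its semigroup}

\noindent\textbf{\textit{The model}}.
Identify $\mathcal P_2(\bR)$ with the cone $K$ of square-integrable, symmetric, non-increasing functions on the circle $\bS$. The rearranged stochastic heat equation (rearranged SHE) is
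\begin{equation}\label{eq:rshe}
dX_t=\Delta X_t\,dt+dW_t+d\eta_t,\qquad W_t=\sum_{m\ge0}\lambda_mB^m_te_m .
\end{equation}
Here $(e_m)$ is the cosine basis, the $B^m$ are independent Brownian motions, and $\eta$ is a reflection term that keeps $X$ in $K$. The solution is the limit of a scheme which alternates the linear equation with the symmetric non-increasing rearrangement. We call $(\lambda_m)$ the \emph{spectrum}, and we always assume that $\lambda_m\ge0$ and $\sum\lambda_m^2<\infty$.

Let $P_tf(x)=\bE f(X^x_t)$ be the semigroup. For $x,y\in K$, the norm $\|x-y\|_p$ is the Wasserstein distance $\cW_p$ between the corresponding measures. We denote by $L_p(t)\in[0,\infty]$ the smallest constant such that
\[
|P_tf(x)-P_tf(y)|\le L_p(t)\,\|f\|_\infty\,\|x-y\|_p
\]
for all bounded Borel $f$ and all $x,y\in K$ with $x-y\in L^p$.

\topic{Known results}
The equation is solved in \cite{DH1} for $\lambda_m=(m\vee1)^{-\lambda}$ and any $\lambda>1/2$. The smoothing theorem \cite[Section 5.4]{DH1} gives $L_2(t)\le c_\lambda t^{-(1+\lambda)/2}$ in small time, under the further condition $\lambda<1$. The same range of $\lambda$ is assumed in the study of ergodicity \cite{DH2}. An It\^o formula is obtained in \cite{DH3}, and the smoothing result is carried over to an equation with an entropic drift in \cite{DL}.

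The restriction on $\lambda$ has a structural origin. The proof in \cite{DH1} places the derivative of the flow in the Cameron--Martin space $H^\lambda$ of the noise, whereas the energy estimate only controls this derivative in $H^1$. Harnack inequalities for monotone or reflected equations, such as those of \cite{Liu,Xie}, likewise ask the noise to be rough enough. For degenerate noise, asymptotic versions are available \cite{LWZ}, but they give no smoothing at a fixed time. We know of no strong Feller result for \eqref{eq:rshe} with $\lambda>1$, and of no matching lower bound for $L_2$.

\subsection{Our contribution}

\noindent\textbf{\textit{Description of the results}}.
The first main result is Theorem \ref{thm:rates}. For the noise of \cite{DH1}, for \emph{every} $\lambda>1/2$ and every $p\in[1,\infty]$,
\begin{equation}\label{eq:main}
L_p(t)\asymp t^{-\frac{1+\lambda}{2}-\frac12\left(\frac1p-\frac12\right)_+},\qquad 0<t\le1,
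\end{equation}
where $\asymp$ denotes upper and lower bounds up to constants. Thus the condition $\lambda<1$ is not needed for smoothing, and it is exactly the condition for $L_2$ to be integrable at $0$. Moreover, no square-summable spectrum achieves $L_2(t)=O(t^{-3/4})$.

The upper bound comes from Theorem \ref{thm:harnack}, which gives Lipschitz smoothing and a dimension-free Harnack inequality whenever
\begin{equation}\label{eq:C}
\lambda_m>0\ \text{ for all } m\ge0,\qquad \sum_{m\ge1}\frac1{m^3}\max_{j\le m}\log^+\frac1{\lambda_j}<\infty .
\end{equation}
This allows $\lambda_m$ to be as small as $\exp(-m^2/\log^{1+\varepsilon}m)$, while Lipschitz smoothing fails in small time for $\exp(-\varepsilon m^2)$.

The second main result, Theorem \ref{thm:feller}, finds the exact threshold for the strong Feller property. If $\sum m^{10}\lambda_m^2<\infty$, then $P_t$ is strong Feller for all $t>0$ if and only if
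\begin{equation}\label{eq:SF}
\lambda_m>0\ \text{ for all } m\ge0,\qquad \lim_{m\to\infty}m^{-2}\log\lambda_m=0 .
\end{equation}
This is also the criterion for the equation without reflection. By Corollary \ref{cor:feller}, it applies to every positive spectrum that has a decay exponent, finite or infinite. The proof rests on a description of the reflection, Theorem \ref{thm:times}: outside a closed set of times of measure zero, all solutions simultaneously follow the linear equation.

\topic{Methods and their origins}
The upper bound uses coupling by change of measure \cite{ATW}, in the discrete form of \cite{FMTT,AC}. We control mainly the low modes, as in asymptotic couplings \cite{Hairer}, and let the cut-off frequency diverge at the terminal time, as in the Lebeau--Robbiano method \cite{LR}. The passage from $\cW_2$ to $\cW_p$ is Nash's argument \cite{Nash}. The construction of the flow adapts the interior-point estimate for Skorokhod problems \cite{Tanaka,Cepa}.

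Theorem \ref{thm:times} needs a finer argument, because $K$ has empty interior in $L^2$. Being close to a strictly decreasing function does not prevent reflection on small intervals. We localise the energy inequality in space, and restart it on each small interval at a time when the slope of the noise is minimal there. This makes the reflection very small. An iteration in the manner of De Giorgi \cite{DG} then shows that it vanishes.

\topic{Remaining questions}
For smooth spectra that satisfy \eqref{eq:SF} but not \eqref{eq:C}, we prove that $P_tf$ is uniformly continuous, but we do not decide whether it is Lipschitz. We also do not decide the strong Feller property when \eqref{eq:C} and $\sum m^{10}\lambda_m^2<\infty$ both fail.

\topic{Organisation of the paper}
Section \ref{sec:prelim} collects facts about the cone $K$. Section \ref{sec:scheme} proves that the scheme converges for every square-summable spectrum. The Lipschitz estimates are in Section \ref{sec:lip}. Section \ref{sec:times} studies the times of reflection, and Section \ref{sec:feller} the strong Feller property.

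\section{Preliminary Material}\label{sec:prelim}

\subsection{Notation}

We identify $\bS=\bR/\mathbb Z$ with $(-1/2,1/2]$, denote its points by $\xi$, and write $D$ for the derivative. Let $H$ be the space of even functions in $L^2(\bS)$. It has the orthonormal basis $e_0=1$, $e_m=\sqrt2\cos(2\pi m\,\cdot)$, and $\Delta e_m=-a_me_m$ with $a_m=4\pi^2m^2$. We put $\hat f_m=\langle f,e_m\rangle$, and $H^k\subset H$ is the Sobolev space with norm $\|f\|_{2,k}^2=\sum(m\vee1)^{2k}\hat f_m^2$. Constants $c,C$ may change from line to line.

The cone $K$, called $U^2(\bS)$ in \cite{DH1}, consists of the elements of $H$ that are non-increasing on $(0,1/2)$. It is closed and convex, it contains $e_1$ and the constants, and $e^{t\Delta}K\subset K$ \cite[Section 2]{DH1}. We write $f\preceq g$ when $g-f\in K$.

For $f\in H^1$, define the \emph{relative slope} and its supremum by
\[
\sigma f=\frac{Df}{De_1}\quad\text{on }(0,1/2),\qquad [f]=\|\sigma f\|_\infty .
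\]
Thus $f\succeq ce_1$ if and only if $\sigma f\ge c$. The function $\sigma e_m=m\sin(2\pi m\xi)/\sin(2\pi\xi)$ is bounded by $m^2$ and has Lipschitz constant at most $2\pi m^3$. Hence
\begin{equation}\label{eq:slope}
[e_m]\le m^2,\qquad [f]\le C\|f\|_{2,3},\qquad \Lip(\sigma f)\le C\|f\|_{2,4}.
\end{equation}
Also $[f]\le C\|D^2f\|_\infty$ for even $f\in\mathcal C^2(\bS)$, because $Df$ vanishes at $0$ and $1/2$.

\subsection{Rearrangement and projection}

We use two maps from $H$ onto $K$: the symmetric non-increasing rearrangement $f\mapsto f^*$ and the metric projection $\Pi$. Both are $1$-Lipschitz and equal to the identity on $K$. The rearrangement preserves $L^p$ norms, is non-expansive in every $L^p$, and satisfies the Hardy--Littlewood inequality $\langle f,g\rangle\le\langle f^*,g^*\rangle$; see \cite[Section 2.3]{DH1}.

\begin{lemma}\label{lem:jump}
Let $\Gamma$ be either of these two maps, let $f\in H$ and put $\zeta=\Gamma f-f$. Then $\langle\zeta,u\rangle\ge0$ for all $u\in K$. In particular $|\hat\zeta_m|\le m^2\langle\zeta,e_1\rangle$ for all $m\ge0$. Moreover,
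\begin{equation}\label{eq:jump}
\|\Gamma f-u\|_2^2\le\|f-u\|_2^2-2\langle\zeta,u\rangle,\qquad u\in H .
\end{equation}
\end{lemma}

\begin{proof}
The first claim is the Hardy--Littlewood inequality in one case, and the characterisation of the projection onto a cone in the other. Applying it to $m^2e_1\pm e_m$ gives the second. Expanding the squares shows that \eqref{eq:jump} is equivalent to $\|\Gamma f\|_2\le\|f\|_2$.
\end{proof}

The projection has two further properties. The first says that $K$ is an isotone projection cone, a notion going back to \cite{IN}.

\begin{lemma}\label{lem:proj}
\begin{enumerate}
\item If $f\preceq g$, then $\Pi f\preceq\Pi g$.
\item If $f\in H^3$, then $\Pi f$ is Lipschitz, and there is a finite, non-negative, absolutely continuous measure $\nu$ on $(0,1/2)$ such that
\[
\langle\Pi f-f,u\rangle=\int\sigma u\,d\nu\quad(u\in H^1),\qquad \sigma(\Pi f)=0\quad\nu\text{-a.e.}
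\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F(\xi)=\int_0^\xi f$ on $[0,1/2]$, and let $\bar F$ be its least concave majorant. It is classical that $\Pi f=D\bar F$, see \cite[Section 3]{NS}. The function $\bar F-F$ vanishes at both endpoints, and $\bar F$ is locally affine on $\{\bar F>F\}$.

For item 1, define $G,\bar G$ in the same way. Since $G-F$ is concave, $\bar G-\bar F\le G-F$, with equality wherever $\bar F=F$. At an interior point of this kind, a supporting line of $G-F$ therefore supports $\bar G-\bar F$ from above. Near any other interior point, $\bar G-\bar F$ is concave. A continuous function that has a local supporting line from above at each interior point is concave. Hence $\Pi g-\Pi f\in K$.

For item 2, item 1 gives $0\preceq\Pi f\preceq[f]e_1$, so $\Pi f$ is Lipschitz. Take $d\nu=2(\bar F-F)|De_1|\,d\xi$ and integrate by parts.
\end{proof}

\section{Approximation Scheme and its Limit}\label{sec:scheme}

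\noindent\textit{Definition of the scheme.}
Let $v:[0,\infty)\to H$ be continuous with $v_0=0$, and put $v_{s,t}=v_t-e^{(t-s)\Delta}v_s$. Fix $x\in K$, a step $h>0$, and one of the two maps $\Gamma$. Set $X^h_0=x$ and, for $n\ge0$,
\[
X^h_t=e^{(t-nh)\Delta}X^h_{nh}+v_{nh,t}\quad\bigl(nh\le t<(n+1)h\bigr),\qquad
X^h_{(n+1)h}=\Gamma\bigl(X^h_{(n+1)h-}\bigr).
\]
Let $\zeta_r$ be the jump of $X^h$ at the grid time $r$. Then
\begin{equation}\label{eq:duhamel}
X^h_t=e^{(t-s)\Delta}X^h_s+v_{s,t}+\sum_{s<r\le t}e^{(t-r)\Delta}\zeta_r,\qquad s\le t .
\end{equation}
We call $\mu^h(s,t]=\sum_{s<r\le t}\langle\zeta_r,e_1\rangle\ge0$ the \emph{mass of the reflection}. The scheme of \cite{DH1} corresponds to the rearrangement and to the input
\[
v_t=V_t:=\int_0^te^{(t-s)\Delta}dW_s .
\]

\subsection{Smooth inputs}

\begin{proposition}\label{prop:path}
Assume that $v$ is continuous with values in $H^3$. As $h\to0$, $X^h$ converges in $H$, locally uniformly in time, to a $K$-valued path $X(x,v)$, and $\mu^h(s,t]$ converges to a finite limit $\mu(s,t]$. These limits do not depend on $\Gamma$, and have the following properties.
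\begin{enumerate}
\item The map $x\mapsto X_t(x,v)$ is $1$-Lipschitz and preserves $\preceq$.
\item If $e^{t\Delta}x+v_t\in K$ for all $t\le T$, then $X_t(x,v)=e^{t\Delta}x+v_t$ for all $t\le T$.
\item $X_{s+t}(x,v)=X_t(X_s(x,v),v_{s,s+\cdot})$, and the restarted path has mass $\mu(s,s+t]$ on $(0,t]$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textit{First step.} Fix $T$ and let $R=e^{a_1T}\sup_{t\le T}[v_t]$. The path $Y_t=e^{t\Delta}(x+Re_1)+v_t$ stays in $K$ on $[0,T]$, so it is the scheme started from $x+Re_1$. The scheme is non-expansive, whence $\|X^h_T-Y_T\|_2\le R$. Testing \eqref{eq:duhamel} against $e_1$, we obtain
\[
\mu^h(0,T]\le2Re^{a_1T}.
\]

\step{Second step.} Let $\omega(h)$ be the supremum of $[v_{s,t}]$ over $s\le t\le T$ with $t-s\le h$. It tends to $0$ with $h$, by \eqref{eq:slope}. On $[0,T]$, the values and the left limits of $X^h$ are $\succeq-\omega(h)e_1$.

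Consider a second scheme $X'$ from $x$, with step $h'$ and possibly with the other map. Between jumps, $X^h-X'$ solves the heat equation, so its norm does not increase. At a jump $\zeta_r$ of $X^h$, Lemma \ref{lem:jump} with $u=X'$ shows that the squared norm increases by at most $2\omega(h')\langle\zeta_r,e_1\rangle$. The jumps of $X'$ are treated symmetrically, and simultaneous jumps are performed one after the other. Therefore
\[
\sup_{t\le T}\|X^h_t-X'_t\|_2^2\le4Re^{a_1T}\bigl(\omega(h)+\omega(h')\bigr).
\]
This proves convergence to a common limit, which lies in $K$. The masses converge because
\begin{equation}\label{eq:mass}
\mu^h(0,t]=\langle X^h_t-v_t-x,e_1\rangle+a_1\int_0^t\langle X^h_s-v_s,e_1\rangle\,ds .
\end{equation}
Items 1 and 2 hold for the projection scheme, by Lemma \ref{lem:proj}, and pass to the limit. Item 3 follows from non-expansiveness and \eqref{eq:mass}, using the steps $h=s/n$.
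\end{proof}

\subsection{Square-summable spectra}

\begin{proposition}\label{prop:general}
For $x\in K$ and $t\ge0$, the rearrangement scheme $X^h_t$ with input $V$ converges in probability to a $K$-valued random variable $X^x_t$. The formula $P_tf(x)=\bE f(X^x_t)$ defines a Markov semigroup. If $V^{(M)}$ is the projection of $V$ onto $e_0,\dots,e_M$, then
\begin{equation}\label{eq:trunc}
\bE\|X^x_t-X_t(x,V^{(M)})\|_2^2\le t\sum_{m>M}\lambda_m^2 .
\end{equation}
\end{proposition}

\begin{proof}
The variable $(V-V^{(M)})_{s,t}$ is centred and independent of the past up to time $s$. Its second moment is at most $(t-s)\sum_{m>M}\lambda_m^2$. By non-expansiveness and induction, \eqref{eq:trunc} holds for the two schemes, uniformly in $h$. With Proposition \ref{prop:path}, this shows that $X^h_t$ is Cauchy in probability, and \eqref{eq:trunc} follows from Fatou's lemma.

For the input $V^{(M)}$, item 3 of Proposition \ref{prop:path} gives a Markov semigroup $P^{(M)}$. For bounded Lipschitz $f$, we have $\Lip(P^{(M)}_tf)\le\Lip(f)$, and $P^{(M)}_tf\to P_tf$ uniformly. The semigroup property passes to the limit.
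\end{proof}

For $\lambda_m=(m\vee1)^{-\lambda}$ with $\lambda>1/2$, the same scheme converges in law to the unique solution of \eqref{eq:rshe} \cite[Section 4.4]{DH1}. So $(P_t)$ is the semigroup of that paper. For other spectra, we take Proposition \ref{prop:general} as the definition of the rearranged SHE.

\section{Sharp Lipschitz Smoothing}\label{sec:lip}

The bounds of this section are expressed through
\[
\psi(z)=\inf_{m\ge0}\bigl(2a_mz+\lambda_m^2\bigr),\qquad
q_m(t)=\lambda_m^2\int_0^te^{2a_ms}\,ds,\qquad
\alpha_p=\Bigl(\frac1p-\frac12\Bigr)_+ .
\]

\subsection{Upper bounds}

Assume \eqref{eq:C}. The function $\psi$ is concave, non-decreasing, bounded, and positive on $(0,\infty)$. Put
\[
g_m=\log(2a_{m+1})+\max_{j\le m}\log^+\lambda_j^{-2}.
\]
This is a positive sequence increasing to infinity, with $\sum_{m\ge1}g_mm^{-3}<\infty$. If $z\le e^{-g_m}$, then $\psi(z)\ge2a_{m+1}z$: use the term $\lambda_j^2$ for $j\le m$ and the term $2a_jz$ for $j>m$. Summation by parts gives
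\begin{equation}\label{eq:osgood}
\int_0^{e^{-g_M}}\frac{dz}{\psi(z)}\le\sum_{m\ge M}\frac{g_{m+1}-g_m}{2a_{m+1}}\le\sum_{m>M}\frac{g_m}{m^3}<\infty .
\end{equation}
We may therefore define $q:[0,\infty)\to[0,\infty)$ by
\[
\int_0^{q(t)}\frac{dz}{\psi(z)}=t .
\]
The function $q$ is convex, vanishes only at $0$, and solves $q'=\psi(q)$.

\begin{theorem}\label{thm:harnack}
Assume \eqref{eq:C}. Then $L_2(t)\le q(t)^{-1/2}$ for every $t>0$. Moreover, for $r>1$, $x,y\in K$ and bounded Borel $f\ge0$,
\begin{equation}\label{eq:harnack}
\bigl(P_tf(y)\bigr)^r\le P_t(f^r)(x)\,\exp\Bigl(\frac{r\,\|x-y\|_2^2}{2(r-1)\,q(t)}\Bigr).
\end{equation}
\end{theorem}

\begin{proof}
\textit{First step.} We couple two schemes. Let $h=t/N$ and $\beta_n=q(t-nh)$, so that $\beta_N=0$. Write
\[
V_{nh,(n+1)h}=\sum_ms_mG_{n,m}e_m,\qquad s_m^2=\lambda_m^2\int_0^he^{-2a_ms}\,ds,
\]
with independent standard Gaussian variables $G_{n,m}$. Integrating $q'\le2a_mq+\lambda_m^2$ over one step yields
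\begin{equation}\label{eq:riccati}
\beta_n\le e^{2a_mh}\bigl(\beta_{n+1}+s_m^2\bigr),\qquad m\ge0,\quad n<N .
\end{equation}
Let $X_n=X^h_{nh}$ be the rearrangement scheme from $x$. Define $Y_0=y$ and
\[
Y_{n+1}=\Bigl(e^{h\Delta}Y_n+V_{nh,(n+1)h}+\sum_mu_{n,m}e_m\Bigr)^*,
\]
where
\[
u_{n,m}=\frac{s_m^2\,z_{n,m}}{s_m^2+\beta_{n+1}},\qquad z_{n,m}=e^{-a_mh}\langle X_n-Y_n,e_m\rangle .
\]
Put $c_n=\sum_mu_{n,m}^2/s_m^2$. Non-expansiveness gives $\|X_{n+1}-Y_{n+1}\|_2^2\le\sum_m(z_{n,m}-u_{n,m})^2$. For $n<N-1$, we deduce with \eqref{eq:riccati} that
\[
c_n+\frac{\|X_{n+1}-Y_{n+1}\|_2^2}{\beta_{n+1}}\le\sum_m\frac{z_{n,m}^2}{s_m^2+\beta_{n+1}}\le\frac{\|X_n-Y_n\|_2^2}{\beta_n}.
\]
For $n=N-1$ we have $u_{n,m}=z_{n,m}$. So $X_N=Y_N$, and the same bound holds with the second term on the left omitted. Summing over $n$,
\[
\sum_{n<N}c_n\le\rho^2:=\frac{\|x-y\|_2^2}{q(t)}\qquad\text{almost surely.}
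\]

\step{Second step.} Let
\[
R=\exp\Bigl(-\sum_{n<N}\sum_m\frac{u_{n,m}}{s_m}G_{n,m}-\frac12\sum_{n<N}c_n\Bigr).
\]
The shifts are predictable. By the Cameron--Martin formula, applied conditionally at each step, $(Y_n)$ has under $R\,d\bP$ the law of the scheme from $y$. Hence the expectation of $f$ under that scheme at time $t$ equals $\bE[Rf(X_N)]$. The first step also gives $\bE R^k\le e^{k(k-1)\rho^2/2}$ for all real $k\ge1$. By the H\"older and Cauchy--Schwarz inequalities, the transition kernel of the scheme satisfies \eqref{eq:harnack} and
\begin{equation}\label{eq:chi}
|P_tf(x)-P_tf(y)|\le\|f\|_\infty\bigl(e^{\rho^2}-1\bigr)^{1/2}.
\end{equation}
Letting $N\to\infty$ proves both inequalities for $P_t$ and bounded continuous $f$. They extend to Borel $f$ by bounded approximation in $L^1$ of the sum of the two laws. Finally, apply \eqref{eq:chi} along finer and finer subdivisions of the segment $[x,y]\subset K$. This gives $L_2(t)\le q(t)^{-1/2}$.
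\end{proof}

\begin{lemma}\label{lem:nash}
For every spectrum, $p\in[1,\infty]$, $t>0$ and $x,y\in K$, almost surely
\[
\|X^x_t-X^y_t\|_2\le C_p(t\wedge1)^{-\alpha_p/2}\|x-y\|_p .
\]
Consequently, $L_p(t)\le C_p(t\wedge1)^{-\alpha_p/2}L_2(t/2)$.
\end{lemma}

\begin{proof}
Only $p<2$ needs an argument. Write $\alpha=\alpha_p$, and let $Z$ be the difference of the two rearrangement schemes divided by $\|x-y\|_p$. It solves the heat equation between grid times. Both $\|Z\|_p$ and $\varphi=\|Z\|_2^2$ are non-increasing.

For real $J\ge1$, the projection onto the modes $m\le J$ has norm at most $CJ^\alpha$ from $L^p$ to $L^2$, by interpolation between $p=1$ and $p=2$. Hence $\varphi\le C_0J^{2\alpha}+J^{-2}\|DZ\|_2^2$. If $\varphi(t)>2C_0$, we may choose $J^{2\alpha}=\varphi/(2C_0)$ at all earlier times. Between grid times, this gives
\[
\varphi'=-2\|DZ\|_2^2\le-c\,\varphi^{1+1/\alpha},
\]
so $\varphi(t)\le Ct^{-\alpha}$. Now let $h\to0$. The last claim follows from $P_t=P_{t/2}P_{t/2}$.
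\end{proof}

\subsection{Lower bound}

Far inside the cone the reflection is negligible. The linear equation therefore limits the smoothing.

\begin{proposition}\label{prop:lower}
For every spectrum, $p\in[1,\infty]$, $t>0$ and non-zero trigonometric polynomial $u\in H$,
\[
L_p(t)\ge\frac{e^{-1/2}}{\|u\|_p}\Bigl(\sum_{m:\,\hat u_m\ne0}\frac{\hat u_m^2}{q_m(t)}\Bigr)^{1/2},
\]
with the convention $1/0=\infty$.
\end{proposition}

\begin{proof}
Fix $\varepsilon\ge0$. For large $R$ we have $Re_1+\varepsilon u\in K$, and
\[
X^{Re_1+\varepsilon u}_t-Re^{t\Delta}e_1\longrightarrow\varepsilon e^{t\Delta}u+V_t\qquad\text{in probability as }R\to\infty .
\]
Indeed, with $V^{(M)}$ in place of $V$, the two sides are almost surely equal for $R$ large, by item 2 of Proposition \ref{prop:path}. The error in \eqref{eq:trunc} is uniform in the initial condition, so the claim follows.

For $w\in H$, apply the definition of $L_p(t)$ to $f=\sin\langle\,\cdot-Re^{t\Delta}e_1,w\rangle$ at the points $Re_1+\varepsilon u$ and $Re_1$. Letting $R\to\infty$ gives
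\[
\bigl|\sin\bigl(\varepsilon\langle e^{t\Delta}u,w\rangle\bigr)\bigr|\exp\bigl(-\tfrac12\operatorname{Var}\langle V_t,w\rangle\bigr)\le\varepsilon L_p(t)\|u\|_p .
\]
Here $\operatorname{Var}\langle V_t,w\rangle=\sum e^{-2a_mt}q_m(t)\hat w_m^2$. Divide by $\varepsilon$, let $\varepsilon\to0$, and optimise over those $w$ for which this variance is at most $1$.
\end{proof}

\subsection{Optimal rates}

\begin{theorem}\label{thm:rates}
Let $p\in[1,\infty]$.
\begin{enumerate}
\item Let $\lambda_m=(m\vee1)^{-\lambda}$ with any $\lambda>1/2$. With constants depending only on $\lambda$ and $p$,
\[
L_p(t)\asymp t^{-(1+\lambda+\alpha_p)/2}\quad(0<t\le1),\qquad L_p(t)\asymp t^{-1/2}\quad(t\ge1).
\]
In particular, $L_p$ is integrable at $0$ if and only if $\lambda+\alpha_p<1$.
\item Let $\lambda_m=\exp(-m^\gamma)$ with $\gamma>0$. Then $L_p(t)<\infty$ for all $t>0$ if and only if $\gamma<2$. In that case, $\log L_p(t)\asymp t^{-\gamma/(2-\gamma)}$ as $t\to0$.
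\item For every square-summable spectrum, $t^{3/4}L_p(t)\to\infty$ as $t\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textit{Item 1.} For $m\ge1$, one of $m^2z$ and $m^{-2\lambda}$ is at least $z^{\lambda/(1+\lambda)}$. So $\psi(z)\ge z^{\lambda/(1+\lambda)}$ for $z\le1$, and
\[
q(t)\ge\Bigl(\frac t{1+\lambda}\Bigr)^{1+\lambda},\qquad t\le1 .
\]
By convexity, $q(t/2)\ge t\,q(1/2)$ for $t\ge1$. The upper bounds follow from Theorem \ref{thm:harnack} and Lemma \ref{lem:nash}.

For the lower bounds we use Proposition \ref{prop:lower}. If $t\ge1$, take $u=e_0$. If $t\le1$, let $J=\lceil t^{-1/2}\rceil$. For any spectrum,
\begin{equation}\label{eq:qm}
q_m(t)\le Ct\lambda_m^2,\qquad J\le m\le2J,
\end{equation}
and here the right-hand side is at most $Ct^{1+\lambda}$. When $p\ge2$, take $u=e_J$. When $p<2$, take the Fej\'er kernel
\[
u=1+\sqrt2\sum_{1\le m<4J}\Bigl(1-\frac m{4J}\Bigr)e_m .
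\]
It satisfies $\|u\|_p\le(4J)^{1-1/p}$ and $\hat u_m^2\ge1/2$ for $m\le2J$. Hence $L_p(t)\ge cJ^{\alpha_p}t^{-(1+\lambda)/2}$.

\step{Item 2.} Taking $u=e_m$ gives
\[
\log L_p(t)\ge m^\gamma-4\pi^2m^2t-1,\qquad t\le1,\quad m\ge0 .
\]
If $\gamma\ge2$, then $L_p(t)=\infty$ for $t<1/(4\pi^2)$. If $\gamma<2$, the choice $m=\lfloor(8\pi^2t)^{-1/(2-\gamma)}\rfloor$ gives the lower bound. In this case \eqref{eq:C} holds, and $g_m\le Cm^\gamma$ for $m\ge1$. By \eqref{eq:osgood}, $q(t)\ge e^{-g_M}$ as soon as $CM^{\gamma-2}\le t$. The upper bound follows from Theorem \ref{thm:harnack} and Lemma \ref{lem:nash}.

\step{Item 3.} Square summability gives $\min_{J\le m\le2J}\lambda_m^2=o(1/J)$. Take $u=e_m$ for a minimising $m$, and use \eqref{eq:qm}.
\end{proof}

\section{The Times of Reflection}\label{sec:times}

In this section and the next, unless stated otherwise, we assume that
\begin{equation}\label{eq:smooth}
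\sum_mm^{10}\lambda_m^2<\infty .
\end{equation}
Then $W$ is a Wiener process in $H^5$. Integration by parts gives
\begin{equation}\label{eq:ibp}
V_{s,t}=W_t-W_s+\int_s^te^{(t-r)\Delta}\Delta(W_r-W_s)\,dr .
\end{equation}
So $V$ is continuous in $H^3$, and $X^x=X(x,V)$ is defined pathwise for all $x\in K$ at once.

\subsection{A deterministic estimate}

The next lemma concerns a short interval on which the input pushes in the direction $e_1$. If the mass of the reflection on this interval is moderately small, then the solution leaves the boundary of the cone.

\begin{lemma}\label{lem:lift}
Let $N=512$. There is a universal $\delta_0>0$ with the following property. Let $\delta\le\delta_0$, $\kappa=\delta^{1/2}$ and $T=N\delta$, and let $v$ be continuous in $H^3$ with $v_0=0$. Assume that there are functions $b_t:[0,1/2]\to\bR$ such that, for $0\le s\le t\le T$,
\begin{equation}\label{eq:push}
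|b_t-t/\delta|\le1,\qquad\Lip(b_t)\le1,\qquad\bigl|\kappa^{-1}\sigma v_{s,t}-(b_t-b_s)\bigr|\le\kappa .
\end{equation}
If $x\in K$ and the mass of $X(x,v)$ satisfies $\mu(0,T]<\delta^{7/8}$, then
\[
X_t(x,v)\succeq\kappa e_1,\qquad T-\delta\le t\le T .
\]
\end{lemma}

\begin{proof}
By Proposition \ref{prop:path}, it suffices to prove the conclusion for the projection scheme, when $\delta/h$ is an integer and $\mu^h(0,T]\le\delta^{7/8}$. We write $X$ for this scheme and $M(s)=\mu^h(s,T]$. All constants below are universal. We decrease $\delta_0$ finitely many times, and first arrange that $T\le1$ and $3\kappa\le1$. By \eqref{eq:push},
\begin{equation}\label{eq:push2}
\sigma v_{s,t}\ge\kappa\Bigl(\frac{t-s}\delta-3\Bigr).
\end{equation}
For $s\le t\le T$, split $X_t=Y^s_t+Z^s_t$ as in \eqref{eq:duhamel}:
\[
Y^s_t=e^{(t-s)\Delta}X_s+v_{s,t},\qquad Z^s_t=\sum_{s<r\le t}e^{(t-r)\Delta}\zeta_r .
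\]
The quantities $Y^s_t$, $Z^s_t$ and $M(s)$ do not change when $s$ is replaced by the last grid time in $[0,s]$. Between grid times, $Z^s$ solves the heat equation. By \eqref{eq:jump}, for $s\le t\le t'\le T$,
\begin{equation}\label{eq:energy}
\|Z^s_{t'}\|_2^2+2\int_t^{t'}\|DZ^s_r\|_2^2\,dr\le\|Z^s_t\|_2^2-2\sum_{t<r\le t'}\langle\zeta_r,Y^s_r\rangle .
\end{equation}

\step{First step: bounds on $Z^s$.} We may assume that $s$ is a grid time, so that $X_s\in K$. Then $Y^s_t\succeq-3\kappa e_1$ by \eqref{eq:push2}, and \eqref{eq:energy} gives
\begin{equation}\label{eq:Z2}
\|Z^s_t\|_2^2+2\int_s^t\|DZ^s_r\|_2^2\,dr\le6\kappa M(s).
\end{equation}
We claim that
\begin{equation}\label{eq:Zinf}
\|Z^s_t\|_\infty\le C\kappa\,\delta^{1/8}.
\end{equation}
Let $R=3e^{a_1}$. The path $Y^s_t+R\kappa e^{(t-s)\Delta}e_1$ stays in $K$. It is thus the scheme started at time $s$ from $X_s+R\kappa e_1$. Lemma \ref{lem:proj} shows that it dominates $X_t$, so $Z:=Z^s_t\preceq R\kappa e_1$. This implies
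\[
Z(\xi')\ge Z(\xi)-C_1\kappa(\xi'-\xi),\qquad0<\xi<\xi'<1/2 .
\]
In addition, $\langle Z,u\rangle\ge0$ for all $u\in K$, by Lemma \ref{lem:jump} and $e^{t\Delta}K\subset K$. Hence $\int_0^\xi Z\ge0$ and $\int_\xi^{1/2}Z\le0$.

Suppose that $Z(\xi)=A>0$. Then $Z\ge A/2$ on the interval of length $A/(2C_1\kappa)$ to the right of $\xi$, as far as it lies in $(0,1/2)$. This interval cannot reach $1/2$, since $\int_\xi^{1/2}Z\le0$. It follows that $A^3\le C\kappa\|Z\|_2^2$. Negative values are handled in the same way, moving to the left. Thus $\|Z\|_\infty^3\le C\kappa^2\delta^{7/8}=C\kappa^3\delta^{3/8}$, which is \eqref{eq:Zinf}.

\step{Second step: decay of the mass.} We show that, for every grid time $s\le T-3\delta$,
\begin{equation}\label{eq:decay}
M(s+3\delta)\le C\delta^{1/24}M(s).
\end{equation}
Let $\ell=\delta^{1/24}$, $J=\lceil1/\ell\rceil$ and $\xi_j=j/(2J)$ for $0\le j\le J$. Choose a smooth even $\chi\ge0$, compactly supported in $(-1,1)$, whose integer translates sum to $1$. Put $\theta_j(\xi)=\chi(2J|\xi|-j)$. These functions form a smooth even partition of unity on $\bS$. On $[0,1/2]$, $\theta_j$ is supported within distance $\ell$ of $\xi_j$, and
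\[
\sum_j\bigl(|\sigma\theta_j|+|\Delta\theta_j|\bigr)\le C\ell^{-2}.
\]

Let $r_j$ minimise $r\mapsto b_r(\xi_j)$ over the grid times in $[s,T]$. By \eqref{eq:push}, $b_r(\xi_j)\ge b_s(\xi_j)+1$ when $r\ge s+3\delta$. Therefore $r_j<s+3\delta$, and
\[
b_r(\xi_j)-b_{r_j}(\xi_j)\ge\mathbf 1_{\{r>s+3\delta\}}
\]
for all grid times $r\in(r_j,T]$. Since $X_{r_j}\in K$ and $\kappa\le\ell$, we obtain from \eqref{eq:push}, for these $r$ and on the support of $\theta_j$,
\begin{equation}\label{eq:local}
\sigma Y^{r_j}_r\ge\sigma v_{r_j,r}\ge\kappa\bigl(\mathbf 1_{\{r>s+3\delta\}}-3\ell\bigr).
\end{equation}

Consider $\frac12\int_\bS\theta_j(Z^{r_j}_t)^2$. It vanishes at $t=r_j$ and is non-negative at $t=T$. Between grid times, its derivative is at most $\frac12\int_\bS\Delta\theta_j\,(Z^{r_j}_t)^2$. This is bounded by $C\ell^{-2}\kappa M(s)$, thanks to \eqref{eq:Z2}. At a grid time $r$, its jump is at most
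\[
\langle\zeta_r,\theta_jZ^{r_j}_r\rangle=\int\bigl(Z^{r_j}_r\,\sigma\theta_j-\theta_j\,\sigma Y^{r_j}_r\bigr)\,d\nu_r .
\]
Here $\nu_r$ is the measure given by Lemma \ref{lem:proj} for $f=X_{r-}\in H^3$, and we used $\sigma X_r=0$ $\nu_r$-a.e. The total mass of $\nu_r$ is $\langle\zeta_r,e_1\rangle$. With \eqref{eq:Zinf}, we find
\[
\sum_{r_j<r\le T}\int\theta_j\,\sigma Y^{r_j}_r\,d\nu_r\le C\delta\ell^{-2}\kappa M(s)+C\kappa\delta^{1/8}\sum_{s<r\le T}\int|\sigma\theta_j|\,d\nu_r .
\]
Insert \eqref{eq:local}, sum over $j$ and divide by $\kappa$:
\[
M(s+3\delta)\le C\bigl(\ell+\delta\ell^{-3}+\delta^{1/8}\ell^{-2}\bigr)M(s).
\]
This proves \eqref{eq:decay}. Applying it $168$ times, we get, for $\delta_0$ small enough,
\[
M(504\delta)\le C^{168}\delta^{7}\delta^{7/8}\le\delta^7 .
\]

\step{Third step: the mass vanishes.} Let $s_0=504\delta$ and $s_1=509\delta$. For $n\ge1$, put $\tau_n=2^{-n}\delta$ and $s_{n+1}=s_n+2\tau_n$. Then $s_n$ increases to $511\delta=T-\delta$. Write $M_n=M(s_n)$. We prove by induction that
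\begin{equation}\label{eq:induction}
M_n\le2^{7-7n}\delta^7 .
\end{equation}
This holds for $n=0,1$. Assume that it holds up to some $n\ge1$.

By Lemma \ref{lem:jump} and \eqref{eq:slope},
\[
[e^{\tau\Delta}\zeta_r]\le\sum_mm^4e^{-a_m\tau}\langle\zeta_r,e_1\rangle\le C\tau^{-5/2}\langle\zeta_r,e_1\rangle .
\]
Moreover, $Y^{s_j}_t-Y^{s_{j-1}}_t=\sum_{s_{j-1}<r\le s_j}e^{(t-r)\Delta}\zeta_r$, and $\sigma Y^{s_0}_t\ge2\kappa$ for $t\ge s_1$, by \eqref{eq:push2}. For $t\in[s_n+\tau_n,T]$ and $\delta_0$ small, it follows that
\begin{equation}\label{eq:margin}
\sigma Y^{s_n}_t\ge2\kappa-C\sum_{j=1}^n\tau_j^{-5/2}M_{j-1}\ge2\kappa-C\delta^{9/2}\ge\kappa .
\end{equation}
Now \eqref{eq:energy} with $t'=T$ gives $2\kappa M_{n+1}\le\|Z^{s_n}_t\|_2^2$ for $t\in[s_n+\tau_n,s_{n+1}]$.

By Lemma \ref{lem:jump}, the $m$-th Fourier coefficient of $Z^{s_n}_t$ is bounded by $m^2M_n$. Thus, for any real $\Lambda\ge1$,
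\[
\|Z^{s_n}_t\|_2^2\le\Lambda^5M_n^2+\Lambda^{-2}\|DZ^{s_n}_t\|_2^2 .
\]
If $M_n=0$, then $M_{n+1}=0$. Otherwise take $\Lambda=M_n^{-1/7}$, integrate over $[s_n+\tau_n,s_{n+1}]$, and use \eqref{eq:Z2}. We obtain $2\kappa\tau_nM_{n+1}\le2M_n^{9/7}$. Hence, for $\delta_0$ small,
\[
M_{n+1}\le2^n\delta^{-3/2}\bigl(2^{7-7n}\delta^7\bigr)^{2/7}M_n\le2\delta^{1/2}M_n\le2^{-7}M_n .
\]
This proves \eqref{eq:induction}.

\step{Conclusion.} Let $t\in[T-\delta,T]$. By \eqref{eq:margin}, $Y^{s_n}_t\succeq\kappa e_1$ for all $n\ge1$. By \eqref{eq:Z2} and \eqref{eq:induction}, $Z^{s_n}_t\to0$. Since $K$ is closed, $X_t\succeq\kappa e_1$.
\end{proof}

\subsection{Application to the noise}

\begin{theorem}\label{thm:times}
Assume \eqref{eq:smooth} and $\lambda_1>0$. Almost surely, there is an open set $O\subset(0,\infty)$ of full Lebesgue measure with the following property. For every compact interval $[s,t]\subset O$, there is $\varepsilon>0$ such that
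\[
X^x_r\succeq\varepsilon e_1\quad\text{and}\quad X^x_r=e^{(r-s)\Delta}X^x_s+V_{s,r}\qquad\text{for all }r\in[s,t]\text{ and all }x\in K .
\]
\end{theorem}

\begin{proof}
\textit{First step.} Fix $t>0$. For $\delta=2^{-n}<t/N$, put $\kappa=\delta^{1/2}$, $t_0=t-N\delta$ and $w_s=W_{t_0+s}-W_{t_0}$. For a small universal $c_0>0$, consider the event
\[
E_n(t)=\Bigl\{\sup_{s\le N\delta}\bigl\|\kappa^{-1}w_s-(s/\delta)e_1\bigr\|_{2,5}\le c_0\Bigr\}.
\]
By scaling, its probability does not depend on $n$. This probability is positive, because $s\mapsto se_1$ belongs to the Cameron--Martin space of $W$ on $[0,N]$. So $\limsup_nE_n(t)$ has positive probability. It belongs to the germ $\sigma$-field of the Wiener process $r\mapsto W_t-W_{t-r}$, and hence has probability one by Blumenthal's law.

On $E_n(t)$, and for $n$ large, the input $v_s=V_{t_0,t_0+s}$ satisfies \eqref{eq:push} with $b_s=\kappa^{-1}\sigma w_s$. The first two conditions follow from \eqref{eq:slope} and the choice of $c_0$. For the third, the integral in \eqref{eq:ibp} has $H^3$-norm at most $C\delta\kappa$ on this time window, and $C\delta\le\kappa$ for $n$ large.

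\step{Second step.} Let $\mu$ be the mass of the solution $X^0$ started from $0$. The non-decreasing function $t\mapsto\mu(0,t]$ has a finite derivative almost everywhere. By Fubini's theorem, almost surely, almost every $t$ satisfies $\mu(t-N\delta,t]=O(\delta)$ and is such that infinitely many $E_n(t)$ occur. For such $t$, Lemma \ref{lem:lift} and item 3 of Proposition \ref{prop:path} give a $\delta>0$ for which $X^0\succeq\delta^{1/2}e_1$ on $[t-\delta,t]$.

Let $O$ be the union of the open intervals on which $X^0\succeq\varepsilon e_1$ for some $\varepsilon>0$. We have shown that almost every $t$ lies in $O$ or is the right endpoint of a component of $O$. There are countably many components, so $O$ has full measure.

On a compact interval of $O$, a single $\varepsilon$ works. It works for every $x\in K$, since $x\succeq0$ implies $X^x\succeq X^0$. By items 2 and 3 of Proposition \ref{prop:path}, $X^x$ follows the linear equation on all sufficiently short subintervals. It therefore does so on the whole interval.
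\end{proof}

\section{The Strong Feller Threshold}\label{sec:feller}

\begin{theorem}\label{thm:feller}
Assume \eqref{eq:smooth}. The following statements are equivalent.
\begin{enumerate}
\item For every $t>0$, $P_t$ maps bounded Borel functions to $\cW_2$-continuous functions.
\item For every $t>0$, the law of $X^x_t$ is a uniformly continuous function of $x$, from the distance $\cW_1$ to the total variation distance.
\item All the $\lambda_m$ are positive, and $m^{-2}\log\lambda_m\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Item 2 clearly implies item 1. For the other implications, introduce the event
\[
A_{\varepsilon,\delta}=\Bigl\{\sup_{r\le\delta}[V_r]\le\varepsilon e^{-a_1\delta}\Bigr\}.
\]
Its probability tends to $1$ as $\delta\to0$ for fixed $\varepsilon$, and as $\varepsilon\to\infty$ for fixed $\delta$. By Proposition \ref{prop:path},
\begin{equation}\label{eq:free}
X^x_\delta=e^{\delta\Delta}x+V_\delta\quad\text{on }A_{\varepsilon,\delta},\qquad\text{whenever }x\succeq\varepsilon e_1 .
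\end{equation}

\step{Item 3 implies item 2.} Fix $t>0$ and $\beta>0$. By Theorem \ref{thm:times}, almost surely $X^0_s\succeq e_1/k$ for some rational $s\in(0,t)$ and some integer $k\ge1$. We can therefore choose a finite set $S\subset(0,t)$ and $\varepsilon>0$ such that the stopping time
\[
\tau=\inf\{s\in S:X^0_s\succeq\varepsilon e_1\}
\]
is finite with probability at least $1-\beta$. Choose $\delta<t-\max S$ with $\bP(A_{\varepsilon,\delta})\ge1-\beta$.

Item 3 gives $C_\delta:=\sup_mq_m(\delta)^{-1/2}<\infty$. The Cameron--Martin norm of $e^{\delta\Delta}(x-y)$ for the law of $V_\delta$ is at most $C_\delta\|x-y\|_2$. Comparing the two Gaussian laws and using \eqref{eq:free}, we get, for Borel $g$ with $\|g\|_\infty\le1$,
\begin{equation}\label{eq:inside}
|P_\delta g(x)-P_\delta g(y)|\le4\beta+C_\delta\|x-y\|_2,\qquad x,y\succeq\varepsilon e_1 .
\end{equation}

Now let $x,y\in K$ be arbitrary and $\|f\|_\infty\le1$. On $\{\tau=s\}$, both $X^x_s$ and $X^y_s$ are $\succeq X^0_s\succeq\varepsilon e_1$, and their distance is at most $\|x-y\|_2$. Apply the Markov property at each $s\in S$, and \eqref{eq:inside} with $g=P_{t-s-\delta}f$. This yields
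\[
|P_tf(x)-P_tf(y)|\le6\beta+C_\delta\|x-y\|_2 .
\]
Since $\beta$ is arbitrary, we have uniform continuity for $\cW_2$. The first inequality of Lemma \ref{lem:nash}, with $P_t=P_{t/2}P_{t/2}$, gives uniform continuity for $\cW_1$.

\step{Item 1 implies item 3.} Suppose that item 3 fails. Then either some $\lambda_m$ is zero, or there is $c>0$ such that $\lambda_m\le e^{-cm^2}$ for infinitely many $m$. Let $u=\sum_m(1+m)^{-4}e_m\in H^3$. In both cases, $\sum\hat u_m^2/q_m(t)=\infty$ for some $t>0$. So $e^{t\Delta}u$ is not in the Cameron--Martin space of $V_t$, and translating the law of $V_t$ by a non-zero multiple of $e^{t\Delta}u$ produces a singular measure \cite[Chapter 2]{DPZ}.

Choose $R$ with $\bP(A_{R,t})\ge3/4$. Put $x=(R+[u])e_1$ and $x_n=x+u/n$, so that $x,x_n\succeq Re_1$. There is a Borel set $F\subset H$ that has probability one for $e^{t\Delta}x+V_t$ and probability zero for every $e^{t\Delta}x_n+V_t$. By \eqref{eq:free},
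\[
P_t\mathbf 1_F(x)\ge3/4,\qquad P_t\mathbf 1_F(x_n)\le1/4\quad(n\ge1).
\]
Since $x_n\to x$, item 1 fails.
\end{proof}

Combining the two methods removes \eqref{eq:smooth} for spectra with a decay exponent.

\begin{corollary}\label{cor:feller}
Let $(\lambda_m)$ be positive and square-summable, and assume that $\log(1/\lambda_m)/\log m$ has a limit in $[0,\infty]$. Then $P_t$ is strong Feller for every $t>0$ if and only if $\log\lambda_m=o(m^2)$.
\end{corollary}

\begin{proof}
If the limit is finite, then $\log\lambda_m=o(m^2)$ and \eqref{eq:C} holds, so Theorem \ref{thm:harnack} applies. If it is infinite, then \eqref{eq:smooth} holds, so Theorem \ref{thm:feller} applies.
\end{proof}

\end{document}
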